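\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{reduction}[theorem]{Reduction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\at}{\mathit{Attr}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}
\newcommand{\lev}{\mathit{level}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\head}[1]{\smallskip\noindent\emph{#1}}

\title{Subcubic Algorithms for Generalized Büchi Games with a Small Target Set and Tight Bounds for GR(1) Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
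Generalized Büchi games with $n$ vertices and $k$ target sets can be solved in
$O(kn^2)$ time. This is conditionally optimal for combinatorial algorithms, even
if one target set is a singleton. We show that fast matrix multiplication
overcomes this bound, although the underlying operation, the attractor, is
P-complete. For $k\le n$ we compute any $k$ attractors in expected time
$\Ot(k^{0.686}n^2)$. This gives all-pairs alternating reachability in
$\Ot(n^{2.686})$ time and solves generalized Büchi games in
$\Ot(b\,k^{0.686}n^2)$ time, where $b$ is the size of the smallest target set.
A similar speed-up holds for GR(1) games.

We then answer the question of Chatterjee, Dvo\v{r}\'ak, Henzinger, and
Loitzenbauer whether GR(1) games have stronger conditional lower bounds than
generalized Büchi games. With $k_1$ assumptions, $k_2$ guarantees, and $m$ edges,
they require $(k_1k_2m)^{1-o(1)}$ time under the Hitting Set Conjecture. This is
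tight when some assumption set has constant size. We also explain why the same
bound is unlikely to follow from the Orthogonal Vectors Conjecture.
\end{abstract}

\section{Introduction}

\head{Games on graphs.}
The synthesis of a reactive system is modeled as a game in which the system
(player~1) and its environment (player~2) move a token along the edges of a
directed graph. The algorithmic task is to find the \emph{winning set}, the
vertices from which player~1 can enforce her objective. We write $n$ and $m$ for
the numbers of vertices and edges.

\head{Objectives.}
A generalized Büchi objective asks that each of $k$ target sets be visited
infinitely often. A GR(1) objective~\cite{PPS06} asks this of $k_2$
\emph{guarantee} sets, provided it holds for $k_1$ \emph{assumption} sets.
Throughout, $b$ is the size of the smallest target set, or in a GR(1) game, of
the smallest assumption set.

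\head{Previous work.}
The classical algorithm for generalized Büchi games takes $O(bkm)$ time.
Chatterjee, Dvo\v{r}\'ak, Henzinger, and Loitzenbauer~\cite{CDHL16} gave an
$O(kn^2)$-time algorithm and two conditional lower bounds. The first says that
no \emph{combinatorial} algorithm, that is, one avoiding fast matrix
multiplication, is polynomially faster on dense graphs. The second says that
sparse graphs need $(km)^{1-o(1)}$ time under the Orthogonal Vectors Conjecture.
In both constructions every play returns to a fixed vertex infinitely often, so
both bounds hold already for $b=1$. GR(1) games can be solved in time
$O(k_1k_2nm)$~\cite{JP06} and $O(k_1k_2n^{2.5})$~\cite{CDHL16}.

This leaves two issues. First, the dense lower bound says little about
algorithms that do use matrix multiplication. Such algorithms speed up
transitive closure, but they rely on repeated squaring or on a topological order
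common to all sources. Neither is available for attractors: the problem is
P-complete, and each target set attracts the vertices in its own order. Second,
the lower bounds of~\cite{CDHL16} do not involve the product $k_1k_2$. Finding
better bounds for GR(1) games is posed there as an open question.

\head{Our results.}
Fix $2<\omega<2.372$ such that $n\times n$ matrices can be multiplied with
$O(n^\omega)$ operations~\cite{ADVXXZ25}. Let $\gamma=(3-\omega)/2>0.314$ and
\[
  A(K,n)=\frac{Kn^2}{\min(K,n)^{\gamma}} .
\]
The notation $\Ot$ hides polylogarithmic factors. Our algorithms are randomized
and always return the correct answer.
\begin{itemize}
\item \emph{Algorithms.} Any $K$ attractors, possibly in different subgames of
one game graph, can be computed in expected time $\Ot(A(K,n))$
(Theorem~\ref{thm:attr}). Generalized Büchi games then take expected time
$\Ot(b\cdot A(k,n))$, and GR(1) games take $\Ot(b^2\cdot A(k_1k_2,n))$
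(Theorem~\ref{thm:games}).
\item \emph{Lower bounds for GR(1) games.}
\begin{enumerate}
\item \emph{Sparse graphs.} Time $(k_1k_2m)^{1-o(1)}$ is necessary under the
Hitting Set Conjecture (Theorem~\ref{thm:hs}).
\item \emph{Singleton sets.} Time $m^{3-o(1)}$ is necessary unless exhaustive
search can be beaten for $\exists\forall$-quantified circuits
(Theorem~\ref{thm:single}).
\item \emph{Dense graphs.} Combinatorial algorithms need
$(k_1k_2n^2)^{1-o(1)}$ time for $k_1,k_2=\Theta(n)$ under a conjecture on
$4$-cliques (Theorem~\ref{thm:dense}).
\end{enumerate}
All three hold for $b=1$, where the basic algorithm takes $O(k_1k_2m)$ time.
They are therefore tight.
\end{itemize}
These results fall short of settling the general case. Our algorithm for
generalized Büchi games improves on $O(kn^2)$ only when $b$ is polynomially
smaller than $\min(k,n)^\gamma$. We do not break the $O(nm)$ barrier for sparse
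Büchi games, and we do not close the gap left in~\cite{CDHL16} for target sets
of linear size.

\head{Implications.}
\begin{enumerate}
\item \emph{The role of matrix multiplication.} The cubic lower bound
of~\cite{CDHL16} really needs its restriction to combinatorial algorithms. Its
instances can be solved in $\Ot(n^{2.686})$ time. The recently announced bound of
$9/4$ on the matrix multiplication exponent~\cite{OAI26} would lower this to
$n^{2.625+o(1)}$.
\item \emph{Separation of objectives.} With singleton sets, generalized Büchi
games take $O(m^2)$ time, while GR(1) games are conditionally cubic.
\item \emph{Choice of conjectures.} GR(1) games can be solved
nondeterministically in $O((k_1+k_2)m)$ time (Proposition~\ref{prop:cert}). This
is an obstacle to deriving our bounds from the Orthogonal Vectors Conjecture.
\end{enumerate}

\head{Techniques and related work.}
We show that an attractor can be computed with $\Ot(n)$ queries, of total
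expected output size $\Ot(n)$, that ask for the neighbors of a vertex not yet
attracted. We answer the queries of all $K$ computations from linear summaries
that are refreshed periodically. Queries with large output are rare, so their
larger summaries can be refreshed less often.

Several ingredients are known. Watching only a few successors of a vertex
follows the watched literals of SAT solvers~\cite{MMZZM01}. Recovering isolated
elements from index sums is the standard way to find witnesses of matrix
products~\cite{AGMN92}. Combining periodic matrix products with a log of recent
changes is common in dynamic algorithms~\cite{San04}. The closest result on
games that we know of is due to Cairo and Rizzi~\cite{CR17}. They solve
\emph{acyclic} simulation games by matrix multiplication and \emph{verify}
solutions of cyclic ones in $n^{(3+\omega)/2+o(1)}$ time. The use of
nondeterministic algorithms as barriers is due to Carmosino et al.~\cite{CGIMPS16}.

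\head{Outline.}
Section~\ref{sec:prelim} contains definitions and conjectures.
Section~\ref{sec:alg} presents the algorithms and Section~\ref{sec:lb} the lower
bounds. Section~\ref{sec:cert} discusses certificates.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions for Games on Graphs}

\head{Game graphs.}
A game graph $\game$ has vertices $V=\{1,\dots,n\}$, $n\ge2$, partitioned into
$V_1$ and $V_2$. The successors and predecessors of $v$ are $\Out(v)$ and
$\In(v)$, and $\Out(v)\neq\emptyset$. At a vertex of $V_p$, player~$p$ chooses
the next vertex. The opponent of $p$ is $\bar p$. A set $C\subseteq V$ is a
\emph{subgame} if each of its vertices has a successor in $C$. We write
$\game[C]$ for the induced game graph.

\head{Objectives.}
Player~1 wins a play of the generalized Büchi game with targets $T_1,\dots,T_k$
if every $T_\ell$ is visited infinitely often. She wins a play of the GR(1) game
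with assumptions $L_1,\dots,L_{k_1}$ and guarantees $U_1,\dots,U_{k_2}$ if some
$L_t$ is visited finitely often or every $U_\ell$ is visited infinitely often.
Player~2 wins all other plays. We assume $b\ge1$, since the games are trivial
otherwise.

\head{Attractors and closed sets.}
For a subgame $C$ and $T\subseteq C$, the attractor $\at_p(\game[C],T)$ is the
least set $Y$ with $T\subseteq Y\subseteq C$ that contains
\begin{itemize}
\item every vertex of $C\cap V_p$ with a successor in $Y$, and
\item every vertex of $C\cap V_{\bar p}$ all of whose successors in $C$ lie in $Y$.
\end{itemize}
These are the vertices from which $p$ can force a visit to $T$ in $\game[C]$.
One attractor can be computed in $O(m)$ time. A set $S$ is \emph{$p$-closed} if
its player-$p$ vertices have all their successors in $S$ and its other vertices
have at least one. The complement of an attractor of $p$ is $p$-closed, and
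hence a subgame.

\head{Matrix products.}
Cutting the factors into square blocks shows that a $K\times n$ matrix and an
$n\times n$ matrix with $O(\log n)$-bit entries can be multiplied in time
$\Ot(M)$, where
\[
  M=Kn^2/\min(K,n)^{2\gamma}.
\]
Note that $M\ge Kn$ and $M\ge n^2$. Logarithms are to base two.

\subsection{Conjectured Lower Bounds}

Algorithms refuting the Strong Exponential Time Hypothesis were recently
announced (see~\cite{Chu26}), and we do not use it. Our main assumption is the
following. It is implied by the conjecture of Abboud, Vassilevska Williams, and
Wang~\cite{AVW16}, which concerns small $d$.

\begin{conjecture}[Hitting Set]\label{conj:hs}
For no $\varepsilon>0$ is there an $O(N^{2-\varepsilon}\poly(d))$-time algorithm
that, given two lists of $N$ subsets of $\{1,\dots,d\}$, decides whether some
set of the first list intersects every set of the second.
\end{conjecture}

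The next two conjectures are less standard. They are quantified versions of the
usual conjectures on circuit satisfiability and on cliques. Each is used in one
theorem only.

\begin{conjecture}[Quantified Circuits]\label{conj:circ}
For no $\varepsilon>0$ is there an $O(2^{(3-\varepsilon)r}\poly(|F|))$-time
algorithm that, given a Boolean circuit $F$ with inputs $x,y,z\in\{0,1\}^r$,
decides $\exists x\,\forall y\,\forall z\;F(x,y,z)$.
\end{conjecture}

\begin{conjecture}[Every Vertex in a Clique]\label{conj:clique}
For no $\varepsilon>0$ is there a combinatorial $O(N^{4-\varepsilon})$-time
algorithm that decides whether every vertex of an undirected $N$-vertex graph
lies in a $4$-clique.
\end{conjecture}

\section{Algorithms for Generalized Büchi and GR(1) Games}\label{sec:alg}

\subsection{Basic Algorithms}\label{sec:basic}

We recall two algorithms whose correctness is proved
in~\cite[Sections~3.1 and~5.1]{CDHL16}. Both maintain a subgame $C$, initially
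$V$, and return the winning set of player~1.

\head{Generalized Büchi games.}
Number the targets so that $|T_1|=b$. An iteration computes
$Y_\ell=\at_1(\game[C],T_\ell\cap C)$ for all $\ell$. If all these sets equal
$C$, it returns $C$. Otherwise it takes the least $\ell$ with $Y_\ell\ne C$ and
removes $\at_2(\game[C],C\setminus Y_\ell)$ from $C$. There are at most $2b+2$
iterations~\cite[Section~3.1]{CDHL16}.

\head{GR(1) games.}
An iteration computes $Y_\ell=\at_1(\game[C],U_\ell\cap C)$ for all $\ell$. It
then finds the set $S_\ell$ of vertices from which player~2 can force, in
$\game[C\setminus Y_\ell]$, infinitely many visits to every $L_t$. If all
$S_\ell$ are empty, it returns $C$. Otherwise it removes
$\at_2(\game[C],S_\ell)$ for the least $\ell$ with $S_\ell\neq\emptyset$.

\begin{lemma}\label{lem:batches}
Call a collection of attractor computations for the same player, whose inputs
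are all known, a \emph{batch}. Generalized Büchi games can be solved with $O(b)$
batches of size at most $k$, and GR(1) games with $O(b^2)$ batches of size at
most $k_1k_2$. The remaining work is $O(n)$ per attractor. In particular, GR(1)
games can be solved in $O(b^2k_1k_2m)$ time.
\end{lemma}
\begin{proof}
The first claim follows from the bound on the number of iterations. In a GR(1)
game, a play that follows a winning strategy of player~2 from $S_\ell$ stays in
$S_\ell$ and visits every $L_t$. So every iteration but the last removes a
vertex of the smallest assumption set, and there are at most $b+1$ iterations.

The sets $S_\ell$ are the solutions of $k_2$ generalized Büchi games with the
players exchanged. Each of them has a target set of size at most $b$. Running
these games side by side takes at most $2b+2$ steps, each consisting of a batch
of size at most $k_1k_2$ and a batch of size at most $k_2$.
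\end{proof}

It remains to compute a batch faster than one attractor at a time.

\subsection{Attractors from Listing Queries}

Fix the player $p$ and let $I=\lceil\log n\rceil$. Choose random sets
$V=H_0\supseteq H_1\supseteq\dots\supseteq H_I$, where $H_{i+1}$ retains each
element of $H_i$ independently with probability $1/2$. Let $\mathcal N$ be the
family of the $O(n\log n)$ sets
\[
  P_u=\In(u)\cap V_p\quad(u\in V),\qquad
  O_{v,i}=\Out(v)\cap H_i\quad(v\in V_{\bar p},\ 0\le i\le I).
\]
The following algorithm maintains the set $X$ of vertices not yet attracted. It
accesses edges only through queries $\textsc{List}(N)$, for $N\in\mathcal N$,
which return $N\cap X$. The set $R$ holds vertices that are ready to be
attracted, and $Q$ holds attracted vertices whose predecessors are still to be
listed. Each opponent vertex $v$ watches a set $W(v)$ of its successors.

\medskip\noindent\textbf{Algorithm} \textsc{Attractor}$(C,T)$.
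\begin{enumerate}
\item Set $X\gets C\setminus T$, $Q\gets T$, and $R\gets\emptyset$. For each
$v\in X\cap V_{\bar p}$, set $\lev(v)\gets I+1$ and $W(v)\gets\emptyset$, and
call $\textsc{Advance}(v)$.
\item While $R\cup Q\neq\emptyset$:
\begin{enumerate}
\item If $R\ne\emptyset$, let $u=\min R$. Remove $u$ from $R$ and from $X$, and
add it to $Q$. For each $v$ with $u\in W(v)$, delete $u$ from $W(v)$ and, if
$W(v)$ is now empty, call $\textsc{Advance}(v)$.
\item Otherwise let $u=\min Q$, remove $u$ from $Q$, and set
$R\gets\textsc{List}(P_u)$.
\end{enumerate}
\item Return $C\setminus X$.
\end{enumerate}
\textbf{Procedure} $\textsc{Advance}(v)$. While $W(v)=\emptyset$ and
$\lev(v)>0$, decrease $\lev(v)$ by one and set
$W(v)\gets\textsc{List}(O_{v,\lev(v)})$. If $W(v)$ is still empty, add $v$
to~$R$.

\begin{lemma}[Correctness]\label{lem:correct}
The algorithm returns $\at_p(\game[C],T)$. The order in which vertices leave $X$
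does not depend on the sets $H_i$.
\end{lemma}
\begin{proof}
Let $v\in(C\setminus T)\cap V_{\bar p}$. After Step~1 and after each iteration of
Step~2 we have $W(v)=\Out(v)\cap H_{\lev(v)}\cap X$, and $W(v)$ is empty only if
$\lev(v)=0$. Since $H_0=V$, the vertex $v$ enters $R$ exactly in the step in
which $\Out(v)\cap X$ is first empty. This condition does not involve the sets
$H_i$, and neither does Step~2(b). As all choices take a minimum, the second
claim follows.

Every vertex that enters $R$ satisfies one of the two rules that define the
attractor, applied to the current set $C\setminus X$. So $C\setminus X$ is
always contained in the attractor. At termination, every vertex of
$X\cap V_{\bar p}$ has a successor in $X$. Moreover, every $u\in C\setminus X$
has been handled in Step~2(b), and all vertices listed there have left $X$. So
no vertex of $X\cap V_p$ has a successor in $C\setminus X$. Thus $C\setminus X$
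contains $T$ and is closed under both rules.
\end{proof}

\begin{lemma}[Number of queries]\label{lem:queries}
The algorithm makes $O(n\log n)$ queries, and their expected total output size
is $O(n\log n)$. Apart from the queries it takes expected time $\Ot(n)$.
\end{lemma}
\begin{proof}
Each set of $\mathcal N$ is queried at most once. A set $P_u$ is queried only
when $R$ is empty, and its output leaves $X$ before the next such query. These
queries therefore return at most $n$ vertices in total.

Now fix $v$. List $\Out(v)\cap(C\setminus T)$ as follows: first the vertices
that never leave $X$, by increasing index, and then the others in reverse order
of leaving. By Lemma~\ref{lem:correct}, this list is independent of the sets
$H_i$. At all times $\Out(v)\cap X$ is a prefix of it.

When $O_{v,i}$ is queried for some $i<I$, this prefix contains no element of
$H_{i+1}$. So the output consists of elements of $H_i$ that precede every
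element of $H_{i+1}$ in the list. Given $H_i$, each of its elements belongs to
$H_{i+1}$ independently with probability $1/2$. The expected output size is
therefore at most $\sum_{j\ge1}2^{-j}=1$. For $i=I$ it is at most $n2^{-I}\le1$.

Finally, we store with each $u$ the vertices that watch it, and we keep $R$ and
$Q$ in heaps. The remaining work is then $\Ot(n)$ plus the total output size.
\end{proof}

\subsection{Our Improved Algorithm}

We run $K$ copies of \textsc{Attractor} with the same family $\mathcal N$. Let
$X_j$ be the set $X$ of copy $j$, and let $B$ be an integer with $1\le B\le n$.

\head{Schedule.}
The copies run in \emph{ticks} $\tau=0,\dots,n$. In each tick, every unfinished
copy runs until it has removed one more vertex from $X_j$ or terminates. It is
suspended immediately after the removal. Thus all its queries in tick $\tau$
refer to $X_j$ after exactly $\tau$ removals. Each copy logs its removals.

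\head{Snapshots.}
A \emph{scale} is a power of two $s$ with $1\le s\le n/B$. For each scale we
choose $\lceil2\log n\rceil$ independent, uniformly random functions
$g\colon V\to\{1,\dots,2s\}$. At the start of each tick divisible by $Bs$ we take
a \emph{snapshot of scale $s$}. For each function $g$ of this scale, each value
$z$, each copy $j$, and each $N\in\mathcal N$, it records the size and the sum of
the elements of the \emph{bucket}
\[
  N\cap X_j\cap g^{-1}(z).
\]

\begin{lemma}[Snapshots]\label{lem:snap}
All snapshots together take $\Ot(Mn/B)$ time.
\end{lemma}
\begin{proof}
Fix $g$ and $z$. Form the $K\times n$ matrix whose rows are the characteristic
vectors of the sets $X_j\cap g^{-1}(z)$. Multiply it by the
$n\times|\mathcal N|$ incidence matrix of $\mathcal N$. The product contains all
bucket sizes. Multiplying column $u$ of the first factor by $u$ gives the sums
instead. Since $|\mathcal N|=O(n\log n)$, this takes $\Ot(M)$ time.

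A snapshot of scale $s$ thus takes $\Ot(sM)$ time. There are at most
$n/(Bs)+1\le2n/(Bs)$ such snapshots, and there are $O(\log n)$ scales.
\end{proof}

\begin{lemma}[Listing]\label{lem:list}
Every query can be answered exactly. A query with $t$ results takes expected
time $\Ot(B(t+1))$, over the choice of the functions $g$.
\end{lemma}
\begin{proof}
Consider the query $\textsc{List}(N)$ of copy $j$. Fewer than $Bs$ vertices have
left $X_j$ since the last snapshot of scale $s$. We go through them in the log
and subtract those that lie in $N$ from their buckets. This gives the current
sizes and sums of all buckets of scale $s$ for $j$ and $N$, in time $\Ot(Bs)$.

We first do this for $s=1$ and obtain $t=|N\cap X_j|$. If $t=0$, we are done. If
$t$ exceeds the largest scale, then $t>n/(2B)$, and we scan $V$ in time
$O(n)=O(Bt)$.

Otherwise let $s<2t$ be the least scale with $s\ge t$, and compute its current
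buckets. A bucket of size one reveals its element, which equals its sum. If $t$
distinct elements are revealed, we return them. If not, we scan $V$. In either
case the answer is exact.

Because all answers are exact, the sequence of queries and the sets $X_j$ are
independent of the functions $g$. A fixed element of $N\cap X_j$ shares its
bucket under $g$ with probability at most $(t-1)/(2s)<1/2$. It does so under all
functions of scale $s$ with probability at most $n^{-2}$. Hence the final scan
occurs with probability at most $1/n$ and has expected cost $O(1)$.
\end{proof}

\begin{theorem}\label{thm:attr}
Given a player $p$, subgames $C_1,\dots,C_K$, and sets $T_j\subseteq C_j$, all
attractors $\at_p(\game[C_j],T_j)$ can be computed in expected time
$\Ot(A(K,n))$.
\end{theorem}
\begin{proof}
The output is correct by Lemmas~\ref{lem:correct} and~\ref{lem:list}. The
functions $g$ are independent of the sets $H_i$. So by Lemmas~\ref{lem:queries}
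and~\ref{lem:list}, each copy takes expected time $\Ot(nB)$. Building the
incidence matrix of $\mathcal N$ takes time $\Ot(n^2)\le\Ot(M)$. With
Lemma~\ref{lem:snap}, the total is
\[
  \Ot\bigl(KnB+Mn/B\bigr).
\]
For $B=\lceil n/\min(K,n)^\gamma\rceil$ both terms are $O(A(K,n))$.
\end{proof}

With the $n$ singletons as targets, the theorem decides in $\Ot(n^{2.686})$
expected time, for all pairs $u,v$, whether player~1 can force a visit to $v$
from $u$. Since $A(K,n)$ is nondecreasing in $K$, Lemma~\ref{lem:batches} gives
our main algorithmic result.

\begin{theorem}\label{thm:games}
The winning set can be computed in expected time $\Ot(b\cdot A(k,n))$ for
generalized Büchi games, and in expected time $\Ot(b^2\cdot A(k_1k_2,n))$ for
GR(1) games. In particular, generalized Büchi games with $k\le n$ and
$b\le n^{0.31}$ can be solved in truly subcubic expected time.
\end{theorem}

\section{Conditional Lower Bounds for GR(1) Games}\label{sec:lb}

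In all our reductions, every cycle passes through a vertex $s$. A \emph{round}
is a path from $s$ to the next visit of $s$. Player~2 \emph{meets} the pair
$(\ell,t)$ if he has a strategy for one round that guarantees a visit to $L_t$
and no visit to $U_\ell$.

\begin{lemma}\label{lem:hub}
Suppose every cycle passes through $s$. If there is an $\ell$ such that player~2
meets $(\ell,t)$ for all $t$, then he wins from every vertex. Otherwise player~1
wins from every vertex.
\end{lemma}
\begin{proof}
Every play consists of a finite prefix followed by infinitely many rounds. Given
such an $\ell$, player~2 cycles through his strategies for
$(\ell,1),\dots,(\ell,k_1)$, one per round. Then every $L_t$ is visited
infinitely often and $U_\ell$ only finitely often.

Otherwise, for each $\ell$ there is an index $t(\ell)$ such that player~2 does
not meet $(\ell,t(\ell))$. A round is a finite game and hence determined. So
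player~1 has a strategy for one round under which $U_\ell$ is visited or
$L_{t(\ell)}$ is avoided. She keeps a cyclic counter $\ell$, plays this strategy,
and advances the counter after each round that visits $U_\ell$. If the counter
stabilizes at $\ell$, then $L_{t(\ell)}$ is visited finitely often. If it does
not, every guarantee is visited infinitely often.
\end{proof}

Adding $\{s\}$ as a further assumption does not change the winner of any play.
We may therefore take $b=1$ in all that follows. All bounds apply already to
deciding the winner at $s$.

\begin{theorem}\label{thm:hs}
Let $\alpha,\beta\in(0,1]$ and $\varepsilon>0$. Under Conjecture~\ref{conj:hs},
no $O(n^{1+\alpha+\beta-\varepsilon})$-time algorithm solves GR(1) games with
$m=O(n)$, $k_1=O(n^\alpha)$, $k_2=O(n^\beta)$, and $b=1$.
\end{theorem}

The reduction stores the first list in the guarantees and the second list in the
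assumptions.

\begin{reduction}\label{red:hs}
Let $a_\ell$, for $\ell\le k_2$, and $c_{t,y}$, for $t\le k_1$ and $y\le q$, be
subsets of $\{1,\dots,d\}$. The game has a player-1 vertex $s$, and player-2
vertices $y$ and $(y,i)$ for $y\le q$ and $i\le d$. Its edges are
$s\to y\to(y,i)\to s$. Let
\[
  L_t=\{(y,i)\mid i\in c_{t,y}\},\qquad U_\ell=\{(y,i)\mid i\notin a_\ell\}.
\]
\end{reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hs}]
In a round, player~1 picks $y$ and player~2 answers with $i$. So player~2 meets
$(\ell,t)$ if and only if $a_\ell\cap c_{t,y}\ne\emptyset$ for all $y$. By
Lemma~\ref{lem:hub}, he wins if and only if some $a_\ell$ intersects every
$c_{t,y}$.

Given two lists of $N$ sets, let $q=\lceil N^{1/(1+\alpha)}\rceil$,
$k_1=\lceil q^\alpha\rceil$, and $k_2=\lceil q^\beta\rceil$. Then $k_1q\ge N$, so
we can write the second list as $(c_{t,y})$, repeating sets if necessary. Split
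the first list into $O(N/q^\beta)$ groups of $k_2$ sets, again with repetitions,
and apply the reduction to each group. The instance is positive if and only if
player~2 wins one of these games.

Each game has $\Theta(qd)$ vertices and edges and can be built in time
$O((k_1+k_2)qd)$. With the supposed algorithm, the total time is
\[
  \frac{N}{q^\beta}\bigl(q^{1+\alpha+\beta-\varepsilon}+q^{1+\alpha}+q^{1+\beta}\bigr)\poly(d)
  \;\le\; N^2\bigl(q^{-\varepsilon}+q^{-\beta}+q^{-\alpha}\bigr)\poly(d).
\]
As $q\ge\sqrt N$, this contradicts the conjecture.
\end{proof}

The sets in this reduction are large. The next one uses singletons only, so that
the whole input has size $O(m)$.

\begin{theorem}\label{thm:single}
Under Conjecture~\ref{conj:circ}, for no $\varepsilon>0$ is there an
$O(m^{3-\varepsilon})$-time algorithm for GR(1) games in which all assumptions
and guarantees are distinct singletons.
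\end{theorem}

\begin{reduction}\label{red:circ}
Let $F(x,y,z)$ be a circuit. At the cost of a constant factor in size, assume
that it has AND and OR gates of fan-in two and that only inputs are negated. The
game has the following vertices and edges.
\begin{itemize}
\item For each $z\in\{0,1\}^r$ there is a copy of the gates of $F$, with an edge
from each gate to each of its two arguments. AND gates belong to player~1 and OR
gates to player~2. The player-1 vertex $s$ has an edge to the output of each
copy.
\item All copies share the \emph{leaves} $[x_i=c]$, $[y_i=c]$, $\top$, and
$\bot$, where $i\le r$ and $c\in\{0,1\}$. In copy $z$, a literal over $z$ is
replaced by $\top$ or $\bot$ according to its value.
\item There are vertices $u_x$ and $l_y$ for $x,y\in\{0,1\}^r$, with edges
$u_x\to\top$ and $l_y\to s$. There is also an edge $\bot\to s$.
\item Player~1 owns $[x_i=c]$, which has an edge to every $u_{x'}$ with
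$x'_i\ne c$. Player~2 owns $[y_i=c]$, which has an edge to every $l_{y'}$ with
$y'_i=c$. He also owns $\top$, which has an edge to every $l_{y'}$.
\end{itemize}
Vertices with a single successor have an arbitrary owner. The assumptions are
$L_y=\{l_y\}$ and the guarantees are $U_x=\{u_x\}$.
\end{reduction}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Fix $x$ and $y$. We claim that from a leaf, player~2 can complete the round
visiting $l_y$ and avoiding $u_x$ if and only if the leaf is true under $(x,y)$.
This is immediate for $\top$, $\bot$, and $[y_i=c]$. If $[x_i=c]$ is false,
player~1 moves to $u_x$. If it is true, she must move to some other $u_{x'}$,
and player~2 continues through $\top$ to $l_y$.

By induction over the circuit, the claim extends to all gates. So player~2 meets
$(x,y)$ if and only if $F(x,y,z)$ holds for all $z$. By Lemma~\ref{lem:hub}, he
wins if and only if $\exists x\,\forall y\,\forall z\;F(x,y,z)$. The game has
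$O(2^r(|F|+r))$ edges and can be built within that time, up to a factor
$\poly(r)$. The supposed algorithm would thus contradict the conjecture.
\end{proof}

Finally, we turn to dense graphs.

\begin{theorem}\label{thm:dense}
Under Conjecture~\ref{conj:clique}, for no $\varepsilon>0$ is there a
combinatorial $O(n^{4-\varepsilon})$-time algorithm for GR(1) games with
$k_1,k_2=\Theta(n)$ and $b=1$.
\end{theorem}

\begin{reduction}\label{red:clique}
Let an undirected graph be given, with adjacency relation $\sim$ and without
loops. We may assume that it has no isolated vertex. The game has a player-2
vertex $s$, a player-1 vertex $s'$, and, for each vertex $x$ of the graph, the
vertices $x^0,x^1,x^2,x^3,x^L,x^U$. Among the latter, only $x^2$ belongs to
player~1. The edges are
\[
  s\to x^0\to s,\qquad s\to s'\to x^1\to x^2,\qquad
  x^2\to y^3\ \text{ for } y\sim x,
\]
together with edges from each of $x^1,x^3$ to each of $x^L,x^U$, and from $x^L$
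and $x^U$ to $s$. For vertices $a$ and $v$ of the graph, let
\[
  L_v=\{v^0\}\cup\{x^L\mid x\not\sim v\}\cup\{x^U\mid x\text{ arbitrary}\},
  \qquad U_a=\{x^0,x^U\mid x\sim a\}.
\]
\end{reduction}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix $a$ and $v$. Player~2 can meet $(a,v)$ through a vertex $x^0$ if and only if
$a\not\sim v$. Moving from $x^1$ or $x^3$ to $x^L$ or $x^U$, he can succeed if
and only if $x$ is not a common neighbor of $a$ and $v$. So he can meet $(a,v)$
through $s'$ if and only if no edge joins two common neighbors of $a$ and $v$.

Hence he fails to meet $(a,v)$ exactly when $a$ and $v$ are distinct vertices of
a $4$-clique. By Lemma~\ref{lem:hub}, player~1 wins if and only if every vertex
lies in a $4$-clique. The game has $O(N)$ vertices and can be built in $O(N^2)$
time.
\end{proof}

By Theorem~\ref{thm:games}, these games can be solved in $\Ot(n^{3.686})$
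expected time. The restriction to combinatorial algorithms is therefore
necessary.

\section{Certificates for GR(1) Games}\label{sec:cert}

The solution of a GR(1) game can be verified without the factor $k_1k_2$.

\begin{proposition}\label{prop:cert}
There is a nondeterministic $O((k_1+k_2)m)$-time algorithm for GR(1) games that
has at least one accepting computation and outputs the winning set on every
accepting computation.
\end{proposition}
\begin{proof}
Store the assumptions and guarantees as bit vectors, and start with $C=V$.

In the first phase, repeatedly guess a nonempty set $S\subseteq C$ and an index
$\ell$. Check that $S$ is $1$-closed in $\game[C]$, that
$S\cap U_\ell=\emptyset$, and that $\at_2(\game[S],L_t\cap S)=S$ for all $t$.
Then remove $\at_2(\game[C],S)$ from $C$. The checks ensure that player~2 wins
from $S$ in $\game[C]$, by cycling through his attractor strategies. So the
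removed vertices are winning for him, and the winner of the other vertices is
unchanged. The guessed sets are disjoint, so all checks take $O(k_1m)$ time. All
removals together take $O(m)$ time, if we maintain the number of remaining
successors of each vertex.

In the second phase, do the following for each $\ell$. Let
$D=C\setminus\at_1(\game[C],U_\ell\cap C)$. Until $D$ is empty, guess a nonempty
set $Z\subseteq D$ and an index $t$. Check that $Z$ is $2$-closed in $\game[D]$
and disjoint from $L_t$, and remove $\at_1(\game[D],Z)$ from $D$. This takes
$O(m)$ time for each $\ell$. It certifies that the set $S_\ell$ of
Section~\ref{sec:basic} is empty. If all checks succeed, $C$ is therefore the
winning set of player~1, and we output it.

The sets found by the two basic algorithms pass all checks, so an accepting
computation exists.
\end{proof}

\begin{remark}
Suppose a deterministic fine-grained reduction from Orthogonal Vectors showed
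that GR(1) games need time $((k_1+k_2)m)^{1+\varepsilon}$. Answering its oracle
calls by Proposition~\ref{prop:cert} would certify the absence of an orthogonal
pair in truly subquadratic nondeterministic time, as in~\cite{CGIMPS16}. The
case of the single assumption $L_1=V$ shows that the same obstacle applies to
any bound beyond $km$ for generalized Büchi games.
\end{remark}

\section{Conclusion}

Fast matrix multiplication speeds up the computation of many attractors by a
polynomial factor. It therefore also speeds up dense generalized Büchi and GR(1)
games that have a small target or assumption set. For GR(1) games with $b=O(1)$,
the running time $O(k_1k_2m)$ is conditionally optimal on sparse graphs, and for
combinatorial algorithms also on dense graphs.

Two questions remain open. (1)~Can $n$ attractors be computed in
$n^{\omega+o(1)}$ time? (2)~Can generalized Büchi games with $n$ target sets of
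linear size be solved in truly subcubic time? The second question is open even
for sparse graphs.

\end{document}
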